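\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[bookmarksnumbered]{hyperref}

\title{Log-Sobolev inequalities for one-dimensional Gibbs measures with bounded surface energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
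\newcommand{\inn}[1]{\left\langle #1 \right\rangle}

\begin{document}

\maketitle

\begin{abstract}
A one-dimensional spin system has a unique Gibbs measure as soon as the total interaction across the cuts of the line is bounded. Whether this classical condition also forces a spectral gap for the Glauber dynamics has, to our knowledge, remained unsettled. We prove that it does, and that it implies a logarithmic Sobolev inequality and mixing in $O(n\log n)$ steps. These follow from a block factorization of entropy whose constant depends only on the bound across cuts. There is no assumption on the temperature, the range or sign of the interaction, the number of spins in each of its terms, or translation invariance.
\end{abstract}

\section{Introduction}

One-dimensional spin systems do not undergo phase transitions unless their interactions have very long range. There is a static version of this principle, which asks for uniqueness of the Gibbs measure, and a dynamic version, which asks that the Glauber dynamics relax at a rate independent of the volume. The static version has long been known under a single simple hypothesis (\cite{Ruelle68}, \cite{BLP}, \cite[Theorem 8.39]{Georgii}). This article proves the dynamic version under the same hypothesis.

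We begin with the setting. Let $(S_i,\lambda_i)$, $i\in[n]=\{1,\dots,n\}$, be probability spaces and let $\lambda$ be their product. An \emph{interaction} $\Phi$ assigns to each $X\subseteq[n]$ with $|X|\geq2$ a bounded measurable function $\Phi_X$ of $x_X=(x_i)_{i\in X}$. Its \emph{Gibbs measure} is
\[
d\mu=\frac1Z\exp\Big(\sum_X\Phi_X\Big)\,d\lambda .
\]
The inverse temperature is included in $\Phi$, and external fields are included in the $\lambda_i$. Write $\osc g=\sup g-\inf g$.

\begin{definition}
A set $X$ \emph{crosses the cut} $k$ if $\min X\leq k<\max X$. The \emph{surface energy} of $\Phi$ is
\[
W(\Phi)=\sup_k\sum_{X\text{ crosses }k}\osc\Phi_X .
\]
The same definition applies to an interaction indexed by the finite subsets of $\Z$.
\end{definition}

The uniqueness theorem cited above says that an interaction on $\Z$ with $W(\Phi)<\infty$ and a standard Borel spin space has exactly one Gibbs measure.

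\begin{remark}
Here are three families with bounded surface energy.
\begin{enumerate}
\item Ising chains with couplings $J(|i-j|)$ of arbitrary signs and $\sum_r r|J(r)|<\infty$.
\item Potentials $\varphi$ of summable variations on a one-sided full shift. Let $\var_k\varphi$ be the largest oscillation of $\varphi$ on a cylinder of length $k$, and let $\psi_k(x)$ be the infimum of $\varphi$ on the cylinder of length $k$ containing $x$. The translates of the functions $\psi_{2^{j+1}}-\psi_{2^j}$, $j\geq0$, form an interaction with
\[
W\leq\sum_{j\geq0}2^{j+1}\var_{2^j}\varphi\leq4\sum_{k\geq1}\var_k\varphi .
\]
With the field $\psi_1$, its Gibbs measure is the two-sided extension of the equilibrium state of $\varphi$.
\item Spin systems with uniformly bounded edge potentials on graphs of bounded cut-width, once the vertices are listed in an order which realizes the cut-width.
\end{enumerate}
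\end{remark}

For $f\geq0$ put $\Ent_\mu f=\mu[f\log f]-\mu[f]\log\mu[f]$. For $A\subseteq[n]$ let
\[
D_A(\mu,f)=\mu\big[\Ent_{\mu(\cdot\,|\,x_{A^c})}f\big]
\]
be the average entropy of $f$ when the spins outside $A$ are held fixed. Given weights $\alpha_A\geq0$, $A\subseteq[n]$, set $p(\alpha)=\min_i\sum_{A\ni i}\alpha_A$. Our main result is that bounded surface energy implies block factorization of entropy in the sense of \cite{CP}.

\begin{theorem}\label{mainthm}
For every $W\geq0$ there is a constant $C(W)$ with the following property. If $\mu$ is the Gibbs measure of an interaction on $[n]$ with $W(\Phi)\leq W$, then
\begin{equation}\label{eq:main}
p(\alpha)\Ent_\mu f\leq C(W)\sum_{A\subseteq[n]}\alpha_A D_A(\mu,f)
\end{equation}
for all weights $\alpha$ and all bounded measurable $f\geq0$. In particular
\begin{equation}\label{eq:AT}
\Ent_\mu f\leq C(W)\sum_{i=1}^nD_{\{i\}}(\mu,f).
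\end{equation}
The constant does not depend on $n$ or on the spaces $(S_i,\lambda_i)$.
\end{theorem}

For the first consequence let $S$ be a finite set or a compact connected Riemannian manifold. On a manifold $\nabla_i$ is the gradient in the $i$th spin. On a finite set put $|\nabla_if|^2(x)=\sum_{a\in S}(f(x^{i,a})-f(x))^2$, where $x^{i,a}$ is $x$ with its $i$th spin replaced by $a$.

\begin{corollary}\label{corLSI}
Suppose that each $\lambda_i$, $i\in\Z$, has a density between $1/M$ and $M$ with respect to the uniform measure on $S$. Let $\Phi$ be an interaction on $\Z$ with $W(\Phi)\leq W$ and let $\mu$ be its Gibbs measure. There is a constant $c=c(S,M,W)$ such that
\[
\Ent_\mu(f^2)\leq c\sum_i\mu\big[|\nabla_if|^2\big]
\qquad\text{and}\qquad
\Var_\mu f\leq\frac c2\sum_i\mu\big[|\nabla_if|^2\big]
\]
for all (smooth) functions $f$ of finitely many spins. The same inequalities hold in every finite volume with every boundary condition.
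\end{corollary}

\begin{corollary}\label{cormix}
In the setting of theorem \ref{mainthm} suppose that the $S_i$ are finite and that $\lambda_i(a)\geq b>0$ for all $i$ and $a$. Let $P$ be the Glauber dynamics, which at each step resamples a uniformly chosen spin from its conditional distribution. Then
\[
\max_x\|P^t(x,\cdot)-\mu\|_{TV}^2\leq\frac n2\Big(W+\log\frac1b\Big)e^{-t/(C(W)n)} .
\]
Thus the mixing time is $O(n\log n)$.
\end{corollary}

For translation invariant interactions of finite range, exponential relaxation at every temperature was proved by Holley and Stroock \cite{HS89}, and the logarithmic Sobolev inequality by Zegarli\'nski \cite{Zeg}. The extensions to infinite range that we know of need further hypotheses. Laroche \cite{Laroche} works under stronger decay conditions on the interaction. Menz and Nittka \cite{MN} treat quadratic pair couplings of order $r^{-2-a}$ with $a>0$ (their spins are unbounded, so their result is not contained in ours). Bauerschmidt and Dagallier \cite{BD} treat ferromagnetic Ising pair interactions with finite susceptibility. Block factorization is known for nearest neighbour systems with strong spatial mixing \cite{CP}, and for spectrally independent systems of bounded degree with marginals bounded below \cite{BCCPSV}. For Ising models on graphs of bounded cut-width, Berger, Kenyon, Mossel and Peres \cite{BKMP} bound the continuous time relaxation time by $O(n)$. Inequality \eqref{eq:AT} replaces this by $O(1)$.

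The following example shows both the difficulty and the way around it.

\begin{example}
Let the spins be uniform on $\{-1,1\}$, let $F_r:\{-1,1\}^{r+1}\to\{0,1\}$ be any nonconstant functions, and put
\[
\Phi_{\{k,\dots,k+r\}}(x)=\frac{\beta}{r^2\log^2(r+1)}F_r(x_k,\dots,x_{k+r}),\qquad r\geq1 .
\]
The surface energy is finite for every $\beta>0$. On the other hand the sum $\sum_{X\ni0}(|X|-1)\osc\Phi_X$, which is the usual bound on the total influence of the other spins on the spin at $0$, is infinite. It stays infinite when any finite number of values of $r$ are discarded.

Now sample $x$ from the Gibbs measure on $[n]$ and mark each interval $I$ independently with probability $1-e^{-\Phi_I(x)}$. Given the marks and the spins in the marked intervals, the remaining spins are independent and uniform.
\end{example}

So the Gibbs measure is a mixture of product measures, and for these \eqref{eq:main} holds with constant $1$. What has to be shown is that a fixed fraction of the entropy of $f$ survives the conditioning. We reduce this to a bound on the variance of sums of single spin functions, and prove that bound by induction on the surface energy.

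The marking is the coupling of Edwards and Sokal \cite{ES}. The passage from variance bounds to survival of entropy follows the methods of spectral independence \cite{ALO}, field dynamics \cite{CFYZ}, entropic independence \cite{AJKPV} and localization schemes \cite{CE}. The one-dimensional geometry allows us to reveal entire intervals at a cost that does not depend on their lengths, and it drives the induction.

\section{Bounded surface energy}

In this section we prove theorem \ref{mainthm} and its corollaries. The general facts about entropy that we use are proved in the appendix. Until the proof of the theorem itself, all spin spaces are finite, possibly with a single point, and the measures $\lambda_i$, $\mu$ and $\rho$ are strictly positive. Replacing each $X$ by the smallest interval containing it, and adding the terms which receive the same interval, does not increase the surface energy. We may therefore assume that interactions are indexed by intervals $I$ with $|I|\geq2$.

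Let $\kappa(\mu)$ be the smallest constant $\kappa\geq0$ such that
\[
\Var_\mu\Big(\sum_ih_i(x_i)\Big)\leq\kappa\sum_i\Var_\mu\big(h_i(x_i)\big)
\]
for all real functions $h_i$ on $S_i$.

\begin{definition}
A class of measures is \emph{stable} if it is closed under the following operations.
\begin{enumerate}
\item \emph{Pinning}: condition on the values of some spins, whose spaces become single points.
\item \emph{Grouping}: partition $[n]$ into intervals and regard each interval as a single site.
\item \emph{Tilting}: multiply by $\exp\sum_i\theta_i(x_i)$ and normalize.
\end{enumerate}
\end{definition}

Let $\cC_n(K,\varepsilon)$ be the class of measures on at most $n$ sites of the form
\begin{equation}\label{eq:class}
\mu\propto\exp\Big(\sum_kV_k(x_k,x_{k+1})+\sum_I\Phi_I\Big)\lambda,
\qquad \osc V_k\leq K,\quad W(\Phi)\leq\varepsilon ,
\end{equation}
where the spaces $S_i$ and the product measure $\lambda$ are arbitrary. Let $\cC(K,\varepsilon)$ be the union over $n$. These classes are stable. Indeed pinning does not increase any oscillation, and tilting only changes $\lambda$. After grouping, the terms which involve a single group are absorbed into $\lambda$, and each cut between groups is an old cut crossed by the same terms as before.

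\begin{procedure}\label{marking}
The input is a measure written as $\mu\propto\exp(\sum_I\Phi_I)\rho$, where $\rho$ need not be a product. The output is a sample $\xi$ from $\mu$ together with a finite $\sigma$-field $\cG$. Put $w_I=\osc\Phi_I$, and add constants so that $0\leq\Phi_I\leq w_I$. Sample $\xi$ from $\mu$. Let $T_I$ be exponential random variables of mean $1$, independent of each other and of $\xi$. Define
\[
\eta=\{I:T_I<\Phi_I(\xi)\},\qquad F=\bigcup_{I\in\eta}I ,
\]
and let $\cG$ be generated by $\eta$ and $\xi_F$.
\end{procedure}

\begin{lemma}\label{conditional}
The conditional distribution of $\xi$ given $\cG$ is $\rho(\cdot\,|\,x_F=\xi_F)$.
\end{lemma}
\begin{proof}
The probability that $\xi=x$ and $\eta=\mathcal I$ is
\[
\mu(x)\prod_{I\in\mathcal I}\big(1-e^{-\Phi_I(x)}\big)\prod_{I\notin\mathcal I}e^{-\Phi_I(x)}
=\frac{\rho(x)}Z\prod_{I\in\mathcal I}\big(e^{\Phi_I(x)}-1\big).
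\]
The last product depends only on the spins in the union of $\mathcal I$.
\end{proof}

For a bounded random variable $Y\geq0$ and a $\sigma$-field $\cG$ write
\[
\Ent(Y\,|\,\cG)=\E[Y\log Y]-\E\big[\E(Y|\cG)\log\E(Y|\cG)\big].
\]
By Jensen's inequality this number can only decrease when $\cG$ is enlarged. In this notation $D_A(\mu,f)=\Ent(f(\xi)\,|\,\xi_{A^c})$.

\begin{lemma}\label{survival}
Let $\cC$ be a stable class on which $\kappa\leq s$. Apply procedure \ref{marking} to a measure $\mu\in\cC$ with $W(\Phi)\leq\varepsilon$. Then for all $f>0$ and all real $h$,
\begin{align}
\Ent_\mu f&\leq e^{2\varepsilon s}\Ent(f(\xi)\,|\,\cG),\label{eq:survent}\\
\Var_\mu h&\leq e^{2\varepsilon s}\,\E\big[\Var(h(\xi)\,|\,\cG)\big].\label{eq:survvar}
\end{align}
\end{lemma}
\begin{proof}
Abbreviate $D_U=D_U(\mu,f)$. We first show that for every $U\subseteq[n]$,
\begin{equation}\label{eq:loss}
\sum_Iw_I\big(D_U-D_{U\setminus I}\big)\leq2\varepsilon sD_U .
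\end{equation}
Let $\mu^y$ be $\mu$ with the spins outside $U$ pinned to $y$. By the definitions, $D_U$ is the average over $y$ of $\Ent_{\mu^y}f$, and $D_U-D_{U\setminus I}$ is the average of $\Ent_{\mu^y}\big(\mu^y[f\,|\,x_I]\big)$. Suppose that $I_1,\dots,I_r$ are pairwise disjoint intervals. Grouping each of them into one site turns $\mu^y$ into a measure all of whose tilts lie in $\cC$. Applying lemma \ref{subadditivity} to this measure and averaging over $y$ gives
\begin{equation}\label{eq:disjoint}
\sum_{a=1}^r\big(D_U-D_{U\setminus I_a}\big)\leq sD_U .
\end{equation}

A list of intervals, with repetitions allowed, which covers each site at most $N$ times can be split into $N$ families of pairwise disjoint intervals. To see this, take the intervals in order of their left endpoints. Every earlier interval which meets the current one contains its left endpoint, so at most $N-1$ families are unavailable. It follows from \eqref{eq:disjoint} that
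\[
\sum_Iv_I\big(D_U-D_{U\setminus I}\big)\leq sD_U\max_i\sum_{I\ni i}v_I
\]
for all nonnegative integers $v_I$, and then by scaling and continuity for all real $v_I\geq0$. An interval with at least two sites which contains $i$ crosses the cut $i-1$ or the cut $i$. Hence $\sum_{I\ni i}w_I\leq2\varepsilon$, and \eqref{eq:loss} follows.

Now let $U_t$ be the set of sites which lie in no interval $I$ with $T_I<tw_I$. This is a Markov chain on the subsets of $[n]$, independent of $\xi$, which starts at $[n]$ and jumps from $U$ to $U\setminus I$ at rate $w_I$. By \eqref{eq:loss},
\[
\frac d{dt}\E D_{U_t}\geq-2\varepsilon s\,\E D_{U_t},
\qquad\text{so}\qquad
\E D_{U_1}\geq e^{-2\varepsilon s}\Ent_\mu f .
\]
Let $\mathcal H$ be generated by all the $T_I$ and by the spins of $\xi$ outside $U_1$. As the $T_I$ are independent of $\xi$, we have $\Ent(f(\xi)\,|\,\mathcal H)=\E D_{U_1}$. If $T_I\geq w_I$ then $I\notin\eta$. If $T_I<w_I$ then $I$ is disjoint from $U_1$, so $\mathcal H$ determines $\xi_I$, and with it whether $I\in\eta$. Therefore $\cG\subseteq\mathcal H$, which proves \eqref{eq:survent}.

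For \eqref{eq:survvar}, take $f=1+th$ in \eqref{eq:survent}, divide by $t^2/2$ and let $t\to0$.
\end{proof}

In view of these two lemmas, the task is to bound $\kappa$ on $\cC(0,W)$. We treat in turn nearest neighbour chains, their perturbations by an interaction of small surface energy, and the general case.

\begin{lemma}\label{chain}
If $\mu\in\cC(K,0)$ then $\kappa(\mu)\leq2e^{2K}$.
\end{lemma}
\begin{proof}
Under $\mu$ the spins form a Markov chain. Its transition probabilities have the form $P_k(a,a')\propto e^{V_k(a,a')}\pi_k(a')$ for some probability vectors $\pi_k$, so $e^{-K}\pi_k\leq P_k(a,\cdot)\leq e^K\pi_k$. Write $\mu_k$ for the distribution of $x_k$ and put $q=e^{-2K}$. Then $P_k(a,\cdot)\geq q\mu_{k+1}$, and hence
\[
P_k(a,\cdot)=q\mu_{k+1}+(1-q)Q_k(a,\cdot)
\]
for a Markov kernel $Q_k$ which carries $\mu_k$ to $\mu_{k+1}$. On functions of mean zero, $P_k:L^2(\mu_{k+1})\to L^2(\mu_k)$ therefore has norm at most $1-q$. Consequently
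\[
\Cov_\mu(h_i,h_j)\leq(1-q)^{|i-j|}\,\frac{\Var_\mu h_i+\Var_\mu h_j}2 .
\]
Summing over $i$ and $j$ gives $\kappa(\mu)\leq2/q$.
\end{proof}

\begin{lemma}\label{perturbation}
If $\mu\in\cC(K,e^{-2K}/16)$ then $\kappa(\mu)\leq4e^{2K}$.
\end{lemma}
\begin{proof}
Fix $n$, put $s_0=2e^{2K}$, and let $s(\varepsilon)$ be the supremum of $\kappa$ over $\cC_n(K,\varepsilon)$. Lemma \ref{chain} gives $s(0)\leq s_0$. Let $0\leq\varepsilon'<\varepsilon$. In \eqref{eq:class} we have $\sum_I\osc\Phi_I\leq n\varepsilon$, so replacing $\Phi$ by $(\varepsilon'/\varepsilon)\Phi$ changes the exponent by a function of oscillation at most $n(\varepsilon-\varepsilon')$. By lemma \ref{HS},
\[
s(\varepsilon')\leq s(\varepsilon)\leq e^{n(\varepsilon-\varepsilon')}s(\varepsilon').
\]
Thus $s$ is finite and continuous.

Apply procedure \ref{marking} to a measure of the form \eqref{eq:class}, with $\rho\propto\exp(\sum_kV_k)\lambda$. By lemma \ref{conditional} the conditional distribution of $\xi$ given $\cG$ belongs to $\cC(K,0)$. For $h=\sum_ih_i(x_i)$, inequality \eqref{eq:survvar} and lemma \ref{chain} now give
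\[
\Var_\mu h\leq e^{2\varepsilon s(\varepsilon)}s_0\sum_i\E\big[\Var(h_i(\xi_i)\,|\,\cG)\big]
\leq e^{2\varepsilon s(\varepsilon)}s_0\sum_i\Var_\mu h_i .
\]
Hence
\[
s(\varepsilon)\leq s_0e^{2\varepsilon s(\varepsilon)} .
\]
If $s(\varepsilon)=2s_0$ for some $\varepsilon\leq1/(8s_0)$, this would give $2\leq e^{1/2}$, which is false. By continuity $s(\varepsilon)<2s_0$ for all $\varepsilon\leq1/(8s_0)=e^{-2K}/16$. This bound does not involve $n$.
\end{proof}

Without translation invariance there need not be a distance beyond which the interaction has small surface energy. We therefore let the interaction determine the lengths of the blocks in the next proof.

\begin{proposition}\label{variance}
If $\mu\in\cC(0,W)$ then
\[
\kappa(\mu)\leq s_W:=\big(4e^{5W}\big)^{\lceil32We^{2W}\rceil}.
\]
\end{proposition}
\begin{proof}
Put $\delta=e^{-2W}/32$, and let $m(w)\in[1,\infty]$ be the supremum of $\kappa$ over $\cC(0,w)$. Since $m(0)=1$, it suffices to prove that
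\begin{equation}\label{eq:induction}
m(w)\leq4e^{5W}m\big(\max\{w-\delta,0\}\big)\qquad\text{for }0\leq w\leq W .
\end{equation}
Let $\mu$ be the Gibbs measure of an interaction with $W(\Phi)\leq w$, and set
\[
u(a,b)=\sum_{I\supseteq[a,b]}\osc\Phi_I .
\]
Partition $[n]$ into blocks from left to right. The block which starts at $a$ ends at the largest $b\in[a,n]$ such that $b=a$ or $u(a,b)>\delta$. Each block $[a,b]$ then has two properties:
\begin{enumerate}
\item[(a)] if $b<n$ then $u(a,b+1)\leq\delta$;
\item[(b)] if $a<b$ then $u(a,b)>\delta$.
\end{enumerate}

Group each block into one site. Terms which meet one block are absorbed into the product measure. The terms which meet exactly two given adjacent blocks all cross the cut between them, so they add up to a nearest neighbour term of oscillation at most $W$.

Consider next the intervals which meet at least three blocks and cross the cut between two adjacent blocks $B$ and $B'$. Each of them extends beyond both ends of $B$ or beyond both ends of $B'$. By (a) their total oscillation is at most $2\delta$. The grouped measure therefore belongs to $\cC(W,2\delta)$, and lemma \ref{perturbation} gives
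\begin{equation}\label{eq:blocks}
\Var_\mu\Big(\sum_ih_i\Big)\leq4e^{2W}\sum_B\Var_\mu\Big(\sum_{i\in B}h_i\Big).
\end{equation}

Now let $B=[a,b]$ be a block with $a<b$. The marginal of $\mu$ on $B$ has the form
\[
\mu_B\propto\exp\Big(\sum_{I\subsetneq B}\Phi_I+\Phi_B+G\Big)\prod_{i\in B}\lambda_i ,
\]
where $e^{G(x_B)}$ is the integral of $\exp\sum_{I\not\subseteq B}\Phi_I$ over the spins outside $B$. A term of this last sum which depends on $x_B$ crosses the cut $a-1$ or the cut $b$. Hence $\osc G\leq2W$ and $\osc(\Phi_B+G)\leq3W$.

Every cut inside $B$ is crossed by all the intervals containing $B$. By (b), the interaction $(\Phi_I)_{I\subsetneq B}$ thus has surface energy at most $w-u(a,b)<w-\delta$. Lemma \ref{HS} gives $\kappa(\mu_B)\leq e^{3W}m(w-\delta)$. For a block with a single site we have $\kappa(\mu_B)\leq1$. Substituting these bounds into \eqref{eq:blocks} proves \eqref{eq:induction}.
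\end{proof}

\begin{proof}[Proof of theorem \ref{mainthm}]
We take $C(W)=\exp(2Ws_W)$. Suppose first that the spin spaces are finite and that $f>0$. After discarding spin values of measure zero we have $\mu\in\cC(0,W)$. Apply procedure \ref{marking} with $\rho=\lambda$. By lemma \ref{conditional} the conditional distribution $\mu^{\cG}$ of $\xi$ is a product measure, with point masses at the sites of $F$. For every $A$,
\[
D_A(\mu,f)=\Ent(f(\xi)\,|\,\xi_{A^c})\geq\Ent(f(\xi)\,|\,\cG,\xi_{A^c})=\E D_A(\mu^{\cG},f).
\]
Using lemma \ref{shearer}, and then \eqref{eq:survent} with proposition \ref{variance}, we obtain
\[
\sum_A\alpha_AD_A(\mu,f)\geq p(\alpha)\,\E\big[\Ent_{\mu^{\cG}}f\big]
=p(\alpha)\Ent(f(\xi)\,|\,\cG)\geq\frac{p(\alpha)}{C(W)}\Ent_\mu f .
\]

Now let the spin spaces be arbitrary and suppose that $\inf f>0$. The finitely many functions $f$ and $\Phi_X$ are measurable with respect to a product of countably generated $\sigma$-fields. Choose refining sequences of finite partitions of the $S_i$ which generate these $\sigma$-fields. Replace $f$ and the $\Phi_X$ by their conditional expectations, under $\lambda$, given the product of the $m$th partitions. The new $\Phi_X$ still depends only on $x_X$ and its oscillation has not increased, so \eqref{eq:main} holds for the new functions.

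As $m\to\infty$ they converge boundedly and $\lambda$-almost everywhere. Let $\lambda_A$ denote integration over the spins in $A$ and let $H=\sum_X\Phi_X$. Then $\mu[f\,|\,x_{A^c}]=\lambda_A[fe^H]/\lambda_A[e^H]$, so both sides of \eqref{eq:main} converge by Fubini's theorem and bounded convergence. Finally, for bounded $f\geq0$ apply the inequality to $f+t$ and let $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of corollary \ref{corLSI}]
Let $\Lambda\subset\Z$ be finite and fix the spins outside it. The conditional distribution on $\Lambda$ is a Gibbs measure with surface energy at most $W$, the terms with $|X\cap\Lambda|=1$ being absorbed into the $\lambda_i$. So it satisfies \eqref{eq:AT}.

The distribution of one spin given all the others has a density, with respect to the uniform measure, whose values differ by a factor of at most $M^2e^{2W}$. The uniform measure on $S$ satisfies a logarithmic Sobolev inequality. By the perturbation lemma of \cite{HS87} so does this conditional distribution, with the constant multiplied by at most $M^2e^{2W}$. Combining this with \eqref{eq:AT} for $f^2$ proves the first inequality in $\Lambda$.

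Integrating over the boundary condition gives
\[
\Ent_\mu(f^2)-\Ent_\mu\big(\mu[f^2\,|\,x_{\Lambda^c}]\big)\leq c\sum_i\mu\big[|\nabla_if|^2\big].
\]
Since $\mu$ is the only Gibbs measure it is extremal, so its tail $\sigma$-field is trivial \cite[Theorem 7.7]{Georgii}. By backward martingale convergence the subtracted term tends to $0$ as $\Lambda\uparrow\Z$. This proves the first inequality for $\mu$. The second follows by applying the first to $1+tf$ and letting $t\to0$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cormix}]
We have $Pf=\frac1n\sum_i\mu[f\,|\,x_{[n]\setminus\{i\}}]$. By convexity of entropy and \eqref{eq:AT},
\[
\Ent_\mu(Pf)\leq\Ent_\mu f-\frac1n\sum_iD_{\{i\}}(\mu,f)\leq\Big(1-\frac1{C(W)n}\Big)\Ent_\mu f .
\]
Take $f=1_{\{x\}}/\mu(x)$. By reversibility $P^tf$ is the density of $P^t(x,\cdot)$ with respect to $\mu$. Moreover $\Ent_\mu f=-\log\mu(x)\leq n(W+\log(1/b))$. The claim follows from Pinsker's inequality.
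\end{proof}

\section{Final remarks}
\begin{enumerate}
\item The bound on the surface energy cannot be relaxed to $O(\log n)$. The ferromagnetic Ising chain with couplings $\beta r^{-2}$ has surface energy of that order on $n$ sites, and it has a phase transition \cite{FS}. At low temperature its susceptibility is infinite, whereas \eqref{eq:AT} with a fixed constant would give $\Var_\mu(\sum_ix_i)=O(n)$.

\item Two spins joined by a strong ferromagnetic bond show that $C(W)$ must grow at least exponentially. Our constant tends to $1$ as $W\to0$, but it is triply exponential for large $W$. We do not know whether $C(W)=e^{O(W)}$ is possible.

\item Our hypothesis bounds the sum of the oscillations of the terms crossing a cut. One could ask only that the sum of those terms have bounded oscillation, which corresponds to Bowen's condition in thermodynamic formalism. Theorem \ref{mainthm} does not cover this larger class, because procedure \ref{marking} treats the terms separately. Nor does it cover hard constraints.
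\end{enumerate}

\section{Appendix: Entropy on product spaces}

The three lemmas below are known, and we include their proofs for completeness. All spin spaces are finite. The first is the perturbation argument of Holley and Stroock \cite{HS87}.

\begin{lemma}\label{HS}
If $\mu'\propto e^G\mu$ then $\kappa(\mu')\leq e^{\osc G}\kappa(\mu)$.
\end{lemma}
\begin{proof}
We have $a\mu\leq\mu'\leq b\mu$ with $b/a=e^{\osc G}$. Since $\Var_\mu h=\min_t\mu[(h-t)^2]$, it follows that $a\Var_\mu h\leq\Var_{\mu'}h\leq b\Var_\mu h$ for every $h$. Use the upper bound for $\sum_ih_i$ and the lower bound for each $h_i$.
\end{proof}

The second is a form of Shearer's inequality; see \cite{CP}.

\begin{lemma}\label{shearer}
If $\lambda$ is a product measure then $p(\alpha)\Ent_\lambda f\leq\sum_A\alpha_AD_A(\lambda,f)$.
\end{lemma}
\begin{proof}
Let $\lambda_B$ denote integration over the spins in $B$. Integrating out the spins of $A$ from left to right gives
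\[
D_A(\lambda,f)=\sum_{i\in A}D_{\{i\}}\big(\lambda,\lambda_{A\cap[1,i)}f\big).
\]
Entropy is convex and $\lambda$ is a product, so $D_{\{i\}}(\lambda,\lambda_Bg)\leq D_{\{i\}}(\lambda,g)$ whenever $i\notin B$. Hence $D_A(\lambda,f)\geq\sum_{i\in A}d_i$, where $d_i=D_{\{i\}}(\lambda,\lambda_{[1,i)}f)\geq0$. The case $A=[n]$ of the identity says that $\sum_id_i=\Ent_\lambda f$. Multiply by $\alpha_A$ and sum.
\end{proof}

The third is the principle, due to \cite{AJKPV} and \cite{CE}, that a variance bound for all tilts implies approximate subadditivity of entropy.

\begin{lemma}\label{subadditivity}
Suppose that $\mu$ is strictly positive and that $\kappa(\mu')\leq s$ for every tilt $\mu'$ of $\mu$. Then for all $f>0$,
\[
\sum_i\Ent_\mu\big(\mu[f\,|\,x_i]\big)\leq s\Ent_\mu f .
\]
\end{lemma}
\begin{proof}
Normalize $f$ so that $\nu=f\mu$ is a probability measure. Write $\mu_i,\nu_i$ for the marginals and $H(\cdot\,|\,\cdot)$ for relative entropy. The claim is that $\sum_iH(\nu_i|\mu_i)\leq sH(\nu|\mu)$.

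For $t\in[0,1]$ put $p_i^t=(1-t)\mu_i+t\nu_i$. The tilts of $\mu$ form an exponential family with full support. Its mean map, which sends $(\theta_i)$ modulo constants to the list of marginals, is therefore a diffeomorphism onto the lists of strictly positive probability vectors. So there are tilts $\mu^t\propto\exp(\sum_i\theta_i^t)\mu$ with marginals $p_i^t$, where $\theta^t$ is smooth in $t$ and $\theta^0=0$.

Let $h_i=\partial_t\theta_i^t$ and $h=\sum_ih_i$. Differentiating $\mu^t[u]$ shows that
\begin{equation}\label{eq:derivative}
\inn{u,\nu_i-\mu_i}=\Cov_{\mu^t}(u,h)
\end{equation}
for every function $u$ of $x_i$, where $\inn{\cdot,\cdot}$ pairs functions with signed measures. Define
\[
\phi(t)=H(\mu^t|\mu),\qquad\chi(t)=\sum_iH(p_i^t|\mu_i).
\]
Then $\phi'(t)=\sum_i\inn{\theta_i^t,\nu_i-\mu_i}$, and so $\phi''(t)=\Var_{\mu^t}h$ by \eqref{eq:derivative}. The functions $g_i=(\nu_i-\mu_i)/p_i^t$ have mean zero under $\mu^t$, and
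\[
\chi''(t)=\sum_i\inn{g_i,\nu_i-\mu_i}=\sum_i\Var_{\mu^t}g_i .
\]
By \eqref{eq:derivative}, the Cauchy--Schwarz inequality and the hypothesis,
\[
\chi''(t)=\Cov_{\mu^t}\Big(\sum_ig_i,h\Big)\leq\big(s\,\chi''(t)\,\phi''(t)\big)^{1/2}.
\]
Thus $\chi''\leq s\phi''$. Both functions vanish at $0$ together with their first derivatives, so $\chi(1)\leq s\phi(1)$. Finally $\nu$ and $\mu^1$ have the same marginals, so they give the same integral to $\log(\mu^1/\mu)$. Therefore $H(\nu|\mu)=H(\nu|\mu^1)+\phi(1)\geq\phi(1)$.
\end{proof}

\end{document}
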